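\documentclass[10pt, oneside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\sm}{\wedge}
\newcommand{\Sn}{\Sigma_n}
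\newcommand{\lra}{\longrightarrow}
\newcommand{\GSp}{G\textnormal{--Sp}}
\newcommand{\GSpQ}{(\GSp)_\bQ}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\algin}[2]{#1\textnormal{--alg-in--}#2}
\newcommand{\Rt}{R_{\mathrm{top}}}
\newcommand{\Ra}{R_{\mathrm{alg}}}
\newcommand{\Lt}{L_{\mathrm{top}}}
\newcommand{\La}{L_{\mathrm{alg}}}
\newcommand{\tL}{\widetilde{L}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\iHom}{\underline{Hom}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\title[Rational naive-commutative equivariant ring spectra]
{A direct route to the algebraic model for rational
naive-commutative equivariant ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. Barnes, Greenlees and K\c{e}dziorek proved that rational
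$G$--spectra with an action of a non-equivariant $E_\infty$ operad are Quillen equivalent to
families of rational commutative differential graded algebras with Weyl group actions.
We give a short proof, with a zig-zag of two Quillen equivalences whose right adjoints are
given by formulas. It assumes neither the algebraic model for rational $G$--spectra nor the
non-equivariant case of the theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Rational $G$--spectra, indexed on a complete universe, are modelled
by the category
\[
\mcA=\prod_{(H)\leqslant G}\Ch(\bQ[W_GH]),\qquad W_GH=N_GH/H.
\]
This is due to Greenlees and May \cite[Appendix A]{GM} for homotopy categories, and to
Barnes \cite{Barnes} and K\c{e}dziorek \cite{Ked} for monoidal model categories.
Barnes, Greenlees and K\c{e}dziorek \cite{BGK} identified the topological meaning of the
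commutative algebras in $\mcA$. They correspond to the rational \emph{na\"ive--commutative}
ring $G$--spectra, the algebras over an $E_\infty^1$ operad. The basic example of such an
operad is an ordinary $E_\infty$ operad on which $G$ acts trivially.

The proof in \cite{BGK} splits the category by idempotents of the Burnside ring, constructs
model structures on algebras in the resulting localisations, and lifts the equivalences of
\cite{Barnes,Ked} one at a time. After seven Quillen equivalences it reaches commutative
$H\bQ$--algebras. It then quotes a theorem of Richter and Shipley \cite{RSh}, who take five
more steps to reach $E_\infty$--algebras in chain complexes and finally rectify these.

\subsubsection*{Contribution of this paper}
We replace the whole chain, including the quoted parts, by two steps. The intermediate
category $\mcM$ consists of symmetric spectra of diagrams on the orbit category, formed with
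respect to the sphere of the regular representation $\rho$. A $G$--spectrum gives an object of
$\mcM$ by passage to fixed points. The main point is that an object $M$ of $\mcA$ gives one just
as directly: its $k$--simplices in level $n$ at the orbit $T$ are the maps
\begin{equation}\label{eq:main}
\bQ[T]\otimes\bigl(N\Delta^k\otimes E^{-1}\bigr)^{\otimes n}\lra M .
\end{equation}
Here $N$ denotes normalised chains, and the components of $\bQ[T]$ and $E$ at $H$ are
$\bQ[T^H]$ and $\widetilde H_*(S^{\rho^H};\bQ)$.

The usual Eilenberg--Mac\,Lane construction has a single copy of $N\Delta^k$. Its product
needs the Alexander--Whitney diagonal, which is not symmetric. In \eqref{eq:main} there are
$n$ copies in level $n$, so simplices can be multiplied by tensoring them, and this product is
strictly symmetric. The homotopy type is wrong only in level zero, which positive model
structures ignore.

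The only equivariant computation that we import is that of the rational homotopy groups of the
sphere spectrum. There is no idempotent splitting, change of groups or universe, or
rectification theorem.

\subsubsection*{Relation to other work}
Wimmer \cite{Wimmer} used geometric fixed points to prove an $\infty$--categorical counterpart
of the theorem, together with a version with norms. Balderrama, Davies and Linskens \cite{BDS}
give another proof and further generalisations. Deducing the theorem of \cite{BGK} from these
results requires more input: one must construct the model structure on strict algebras, apply
rectification theorems on both sides, and convert an equivalence of $\infty$--categories into
Quillen equivalences. We work with strict algebras throughout. We do not treat norms, or the
localisations at general spectra which are also studied in \cite{BGK}.

Several of our tools are borrowed. The category $\mcM$ is an instance of Hovey's construction
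\cite{HoveySp}, and combines Elmendorf's fixed point diagrams \cite{Elm} with Mandell's
equivariant symmetric spectra \cite{Mandell}. Lemma \ref{lem:naive} adapts
\cite[Theorem 3.1.11]{HSS}, and Proposition \ref{prop:Malg} follows Elmendorf and Mandell
\cite{EM}. Lifting a weakly monoidal Quillen equivalence by induction over cells is the method
of Schwede and Shipley \cite{SS}. The nearest precedent we know for \eqref{eq:main} is the
work of Richter and Sagave \cite{RSa}, who make cochains strictly commutative by spreading them
over the positive levels of a diagram indexed on finite sets.

\subsubsection*{An algebraic model}
Let $\mcO$ be an $E_\infty^1$ operad and let $\mcP=\Sing(\mcO^G)$. The main result,
Theorem \ref{thm:main}, says that the three categories below have lifted model structures and
that both adjunctions are Quillen equivalences.
\[
\xymatrix@C=3pc{
\algin{\mcO}{\GSpQ} \ar@<-0.7ex>[r]_-{\Rt} &
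\algin{\mcP}{\mcM} \ar@<-0.7ex>[l] \ar@<0.7ex>[r] &
\algin{\Comm}{\mcA} \ar@<0.7ex>[l]^-{\Ra}
}
\]

\subsubsection*{Outline of the paper}
Section \ref{sec:recollections} states the results that we quote. The model structures on the
left and in the middle are constructed in Sections \ref{sec:GSp} and \ref{sec:M}.
Section \ref{sec:adjoints} studies the two right adjoints on the underlying categories, and
Section \ref{sec:lifting} lifts both to algebras by a single argument.

\subsubsection*{Notation}
A model structure on algebras is \textbf{lifted} if its weak equivalences and fibrations are
those of the underlying category. We write $\bF$ for any free algebra functor, $[-,-]$ for maps
in a homotopy category, and $i^{\square n}$ for the $n$--fold pushout product of a map $i$.

\section{Recollections on \texorpdfstring{$G$}{G}--spectra and operads}
\label{sec:recollections}

Let $\GSp$ be the category of orthogonal $G$--spectra. For the following facts see
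\cite[Chapter III and Section IV.6]{MM} and \cite{Barnes}. The positive stable model structure
has generating cofibrations $F_V(G/H_+)\sm(S^{k-1}_+\to D^k_+)$ with $V^G\neq0$. Its
rationalisation $\GSpQ$ is the left Bousfield localisation whose weak equivalences are the maps
inducing isomorphisms on $\bQ\otimes\pi_*^H$ for all $H$. This is cofibrantly generated and
stable, and its fibrant objects are the positive $\Omega$--spectra with rational homotopy
groups. Smashing with a cofibrant spectrum or a $G$--CW complex preserves its weak equivalences.
An $h$--cofibration (a map with the homotopy extension property) between arbitrary $G$--spectra
is a levelwise closed inclusion and gives a long exact sequence of homotopy groups with its
quotient. Homotopy groups commute with transfinite composites of $h$--cofibrations.

\begin{definition}
An \textbf{$E_\infty^1$ operad} is an operad $\mcO$ in $G$--spaces such that each $\mcO(n)$,
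$n\geqslant0$, is $(G\times\Sn)$--homotopy equivalent to $E\Sn$ with trivial $G$--action.
Equivalently, $\mcO(n)$ is a universal space for the family of subgroups $H\times\{e\}$.
\end{definition}

We fix such an operad and put $\mcP=\Sing(\mcO^G)$. Then $\mcP(n)$ is contractible and
$\Sn$--free, and $|\mcP(n)|\to\mcO(n)$ is a $(G\times\Sn)$--homotopy equivalence.
As in \cite{BGK}, the starting point is the integral model structure of Blumberg and Hill.

\begin{proposition}[{\cite[Proposition A.1]{BH}}]\label{prop:BH}
The positive stable model structure on $\GSp$ lifts to $\mcO$--algebras.
\end{proposition}

To lift other model structures we use Kan's criterion \cite[Theorem 11.3.2]{Hir}. If $I$ and
$J$ are the generating cofibrations and acyclic cofibrations, it suffices that $\bF I$ and
$\bF J$ permit the small object argument and that relative $\bF J$--cell complexes are weak
equivalences. Cell attachments are described by the following purely categorical result.

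\begin{lemma}[{\cite[Section 7]{Harper}; see also \cite[Section 12]{EM}}]\label{lem:filtration}
Let $A$ be an algebra over an operad $\mcQ$ in a pointed, bicomplete, closed symmetric monoidal
category. There are $\Sn$--objects $Z_n$ and an isomorphism, natural in $V$,
\[
A\amalg\bF V\cong\bigvee_{n\geqslant0}Z_n\sm_{\Sn}V^{\sm n}.
\]
Given maps $i\colon X\to Y$ and $X\to A$, the pushout $B=A\amalg_{\bF X}\bF Y$ is the colimit of a
sequence $A=B^0\to B^1\to\cdots$ in which $B^{n-1}\to B^n$ is a pushout of
$Z_n\sm_{\Sn}i^{\square n}$. In particular, with $B^{-1}=*$,
\begin{equation}\label{eq:gr}
\bigvee_{n\geqslant0}B^n/B^{n-1}\cong A\amalg\bF(Y/X).
\end{equation}
The object $Z_n$ is a quotient of $\bigvee_k\mcQ(k+n)\sm A^{\sm k}$, and the maps
$Z_n\sm V^{\sm n}\to A\amalg\bF V$ and $Z_n\sm Y^{\sm n}\to B$ are induced by the operad action.
\end{lemma}

We give $\mcA$ the tensor product over $\bQ$ with diagonal actions. Its weak equivalences,
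fibrations and cofibrations are the quasi-isomorphisms, surjections and injections, and
$[M,M']=\Hom(H_*M,H_*M')$ by Maschke's theorem. The generating acyclic cofibrations have the
form $0\to D$. Since $A\to A\otimes\mathrm{Sym}(D)$ is a quasi-isomorphism for acyclic $D$, the
model structure lifts to commutative algebras.

For a based $G$--space $K$ define $hK\in\mcA$ by $(hK)_H=\widetilde H_*(K^H;\bQ)$, with zero
differential. We write $\bQ[T]=h(T_+)$ for a finite $G$--set $T$, and $E=h(S^\rho)$. Each
component of $E$ is one-dimensional, so $E$ is invertible. The next lemma is classical.
In it, $\{K,K'\}^G$ is the group of stable $G$--maps.

\begin{lemma}\label{lem:marks}
For finite based $G$--CW complexes $K$ and $K'$, the functor $h$ induces an isomorphism
$\bQ\otimes\{K,K'\}^G\cong\Hom(hK,hK')$.
\end{lemma}

\begin{proof}
As $E$ is invertible, $h$ extends to a strong symmetric monoidal homological functor on the
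equivariant Spanier--Whitehead category. There all objects are dualisable and orbits are
self-dual \cite[Chapter III]{LMS}. By duality and the five lemma we may assume that $K'=S^0$
and $K=\Sigma^qG/H_+$ with $q\in\mathbb Z$. By the theorem of Segal and tom Dieck
\cite[Chapter V]{LMS}, $\bQ\otimes\pi_q^H(S^0)$ vanishes for $q\neq0$, and for $q=0$ the degrees
on fixed points identify it with the $\bQ$--valued functions on the set of conjugacy classes of
subgroups of $H$. That set is $\coprod_{(H')\leqslant G}(G/H)^{H'}/W_GH'$, which gives the claim.
\end{proof}

\section{Lifting the model structure for rational \texorpdfstring{$G$}{G}--spectra}
\label{sec:GSp}

We will rationalise an algebra by attaching cells along maps of \emph{spaces}. The following
lemma controls the effect, without any cofibrancy hypothesis.

\begin{lemma}\label{lem:moore}
Let $Z$ be a $\Sn$--object in $\GSp$, where $n\geqslant1$, and let $K$ be a finite based
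simplicial set with $\widetilde H_*(K;\bQ)=0$. Then $Z\sm_{\Sn}|K|^{\sm n}$ is rationally trivial.
\end{lemma}

\begin{proof}
The functor $\bQ\otimes\pi_*^H(Z\sm_{\Sn}-)$ is a homology theory on finite based
$\Sn$--CW complexes. Each fixed point space of $|K|^{\sm n}$ is $|K|^{\sm r}$ for some
$r\geqslant1$, so is rationally acyclic. The reduced rational cellular chains of $|K|^{\sm n}$
therefore form a bounded exact complex of projective coefficient systems. Such a complex is
contractible, so the Atiyah--Hirzebruch spectral sequence vanishes at $E^2$.
\end{proof}

\begin{proposition}\label{prop:Galg}
The model structure $\GSpQ$ lifts to $\mcO$--algebras.
\end{proposition}

\begin{proof}
Suppose that $i=D\sm|u|$, where $D$ is a $G$--spectrum and $u\colon K\to K'$ is an inclusion of
finite based simplicial sets. Since $|u|^{\square n}$ is a relative $\Sn$--CW complex,
\begin{equation}\label{eq:hcof}
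Z_n\sm_{\Sn}i^{\square n}\ \text{ is an $h$--cofibration with quotient }\
(Z_n\sm D^{\sm n})\sm_{\Sn}|K'/K|^{\sm n}.
\end{equation}
By Lemma \ref{lem:filtration}, the cofibrations of Proposition \ref{prop:BH} are thus
$h$--cofibrations of $G$--spectra. Hence the image under $\bF$ of any set of cofibrations
permits the small object argument.

Let $J$ be the set of generating positive stable acyclic cofibrations. Let $J'$ consist of the
maps $F_{\bR^n}(G/H_+)\sm|u|$, where $n\geqslant1$ and $u$ is as above and is a rational homology
isomorphism. The small object argument for $\bF J\cup\bF J'$ gives a natural map of algebras
$r_A\colon A\to A'$. It is a rational equivalence, by Proposition \ref{prop:BH} for the cells from
$J$, and by \eqref{eq:hcof} and Lemma \ref{lem:moore} for those from $J'$. The target $A'$ is a
positive $\Omega$--spectrum. Extension along the inclusion of a sphere in the mapping cylinder
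of a degree $m$ map shows that its homotopy groups are divisible. Extension along the inclusion
of a mod $m$ Moore space in its cone shows that they are torsion free. So $A'$ is fibrant in
$\GSpQ$.

We finish with Quillen's path object argument. Let $j\colon A\to B$ have the left lifting property
with respect to the algebra maps that are fibrations in $\GSpQ$, and let $j'\colon A'\to B'$ be
the induced map. Choose $s\colon B\to A'$ with $sj=r_A$. The map $(B')^{[0,1]}\to B'\times B'$ is a
positive stable fibration between rationally fibrant objects, hence a fibration in $\GSpQ$.
Lifting $j$ against it gives a homotopy $j's\simeq r_B$. Thus $s$ is both surjective and
injective on rational homotopy groups, and $j$ is a rational equivalence. Kan's criterion applies.
\end{proof}

\section{Symmetric spectra of fixed point diagrams}\label{sec:M}

Let $\mcS$ be the category of contravariant functors from the orbit category of $G$ to based
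simplicial sets, with the objectwise smash product and the projective model structure. We extend
$h$ to $\mcS$ by $(hK)_H=\widetilde H_*(K(G/H);\bQ)$. A based $G$--space $K$ gives a diagram
$\underline K(G/H)=\Sing K^H$. It is fibrant, and it is cofibrant because $\Sing K$ is built
from cells $G/H\times\Delta^k$. The functor $K\mapsto\underline K$ is right Quillen, and its left
adjoint realises the value at $G/1$. So $[\underline K,\underline{K'}]=[K,K']^G$ when $K$ is a
$G$--CW complex. For finite $G$--sets $T$ we abbreviate $\underline{T_+}$ to $T_+$.

Put $\Theta=\underline{S^\rho}$. The symmetric sequence
$\bS=(S^0,\Theta,\Theta^{\sm2},\dots)$ in $\mcS$ is the free commutative monoid on $\Theta$ in
level one. Let $\mcM$ be the closed symmetric monoidal category of $\bS$--modules
\cite[Section 7]{HoveySp}, with internal hom $\iHom$. Evaluation in level $a$ has a left adjoint
$F_a$, and
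\begin{equation}\label{eq:free}
F_aK\sm F_bK'=F_{a+b}(K\sm K'),\qquad
(F_aK\sm Z)_n=(\Sn)_+\sm_{\Sigma_{n-a}}(K\sm Z_{n-a})\quad(n\geqslant a).
\end{equation}

In the \textbf{level model structure} on $\mcM$, weak equivalences and fibrations are detected in
the levels $n\geqslant1$. Its generating cofibrations are the maps
$F_nT_+\sm(\partial\Delta^k_+\to\Delta^k_+)$, for $n\geqslant1$ and $T$ an orbit. From these one
sees that $Z\sm-$ takes cofibrations to monomorphisms for every $Z$. The model structure is
combinatorial, simplicial and left proper. It satisfies the pushout product axiom, by
\eqref{eq:free} and because a product of orbits is a disjoint union of orbits.

We now stabilise and rationalise at the same time. For $m\geqslant1$ let
$\lambda_m\colon F_1\Theta\to\bS$ be adjoint to the self-map of $\Theta$ induced by a degree $m$
map on the first factor of $S^\rho=S^1\sm S^{\rho-1}$. For $m=1$ we use the identity.

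\begin{definition}
We give $\mcM$ the left Bousfield localisation \cite[Theorem 4.7]{Barwick} of the level model
structure at the maps $F_nT_+\sm\lambda_m$, for $m,n\geqslant1$ and $T$ an orbit. Its fibrant
objects, which we call \textbf{local}, are the level fibrant $Y$ for which every
$\lambda_m^*\colon Y\to\iHom(F_1\Theta,Y)$ is a level equivalence.
\end{definition}

Wedges, transfinite composites, pushouts along monomorphisms, and orbits of actions that are free
away from the base point are all homotopy colimits in based simplicial sets. The same is
therefore true in the level model structure, and so in its localisation.

For an orbit $T$ and integers $q\geqslant0$ and $n\geqslant1$, define
\[
\hat\pi^T_{q,n}X=\bQ\otimes\colim_k\,[T_+\sm S^q\sm\Theta^{\sm k},X_{n+k}],
\]
where the colimit is formed using the structure maps of $X$.

\begin{lemma}\label{lem:naive}
A map $f$ in $\mcM$ that induces isomorphisms on all $\hat\pi^T_{q,n}$ is a weak equivalence.
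\end{lemma}

\begin{proof}
We work in the homotopy category of the level model structure. For level fibrant $X$, let $QX$ be
the homotopy colimit of the objects $\iHom((F_1\Theta)^{\sm k},X)$, $k\geqslant0$, where the map
into the $k$th term is induced by $\lambda_k$ on the last factor. In level $n$ at $T$, the $k$th
term is $\map(T_+\sm\Theta^{\sm k},X_{n+k})$. As $\Theta$ is equivalent to a suspension, from $k=1$
onwards this is naturally equivalent to a sequence of loop spaces and loop maps. On homotopy
groups the $k$th map is $k$ times the usual one, so the colimit is $\hat\pi^T_{*,n}X$. Hence $Qf$
is a level equivalence.

The natural map $\iota_Y\colon Y\to QY$ is a level equivalence if $Y$ is local. For such $Y$, the
rule $g\mapsto\iota_Y^{-1}\circ Qg$ is a section of $\iota_X^*\colon[QX,Y]\to[X,Y]$, natural in
$X$. Thus $[f,Y]$ is a retract of the bijection $[Qf,Y]$. It is therefore bijective for all local
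$Y$, which means that $f$ is a weak equivalence.
\end{proof}

\begin{lemma}\label{lem:flat}
If $C$ is cofibrant, then $C\sm-$ preserves weak equivalences. The map $Z\sm\lambda_1$ is a weak
equivalence for every $Z$. Consequently $F_1S^0\sm-$ and $\Theta\sm-$ are inverse equivalences of
$\Ho\mcM$, and $\mcM$ is stable.
\end{lemma}

\begin{proof}
The functor $\iHom(C,-)$ is right Quillen for the level model structure and commutes with
$\iHom(F_1\Theta,-)$, so it preserves local objects. Hence $C\sm-$ preserves weak equivalences
between cofibrant objects. It remains to consider $C\sm f$ for a level equivalence $f$. If
$C=F_aK$, this is an equivalence in levels above $a$ by \eqref{eq:free}, so Lemma \ref{lem:naive}
applies. The general case follows by induction over the cells of $C$, since smashing with any
object takes cofibrations to monomorphisms.

For the second claim we may now assume that $Z$ is cofibrant. Then
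$\map(Z\sm\lambda_1,Y)=\map(Z,\lambda_1^*)$ is an equivalence for all local $Y$. Stability follows
because $\Theta$ is equivalent to a suspension.
\end{proof}

\begin{proposition}\label{prop:Malg}
The model structure on $\mcM$ lifts to $\mcP$--algebras.
\end{proposition}

\begin{proof}
All objects are small. If $i$ is a cofibration, then so is $i^{\square n}$, and hence the maps
$B^{n-1}\to B^n$ of Lemma \ref{lem:filtration} are monomorphisms. Their quotients are
$Z_n\sm_{\Sn}C^{\sm n}$, where $C$ is the cofibre of $i$. By Kan's criterion and stability, it
suffices to show that these are weakly trivial for $n\geqslant1$ when $C$ is. Since
$Z_n\sm C^{\sm n}$ is weakly trivial by Lemma \ref{lem:flat}, we need only check that $\Sn$ acts on
it freely away from the base point.

We may assume that $C$ is a cell complex. In each simplicial degree it is then a free
$\bS$--module on a symmetric sequence which is trivial in level zero. In that degree, level $r$ of
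$Z_n\sm C^{\sm n}$ is a wedge indexed by the decompositions
$\{1,\dots,r\}=I_0\sqcup I_1\sqcup\dots\sqcup I_n$ with $I_1,\dots,I_n$ non-empty. The group $\Sn$
permutes these freely.
\end{proof}

\section{Two right adjoints}\label{sec:adjoints}

For $Y\in\GSp$ and $M\in\mcA$, define symmetric sequences in $\mcS$ by
\[
(\Rt Y)_n=\underline{Y(\rho^{\oplus n})},\qquad
(\Ra M)_n(T)_k=\Hom_\mcA\bigl(\bQ[T]\otimes(N\Delta^k\otimes E^{-1})^{\otimes n},\,M\bigr).
\]
The Weyl groups act trivially on the rational normalised chains $N\Delta^k$, and the base point
of $\Ra M$ is the zero map. The group $\Sn$ permutes the $n$ summands or tensor factors, with the
usual signs.

Both functors are lax symmetric monoidal. For $\Rt$ we use the pairings
$Y(V)\sm Y'(V')\to(Y\sm Y')(V\oplus V')$. For $\Ra$, the product of two $k$--simplices $f$ and $g$
at $T$ is $f\otimes g$ precomposed with the diagonal $\bQ[T]\to\bQ[T]\otimes\bQ[T]$, and the unit
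is the augmentation $\bQ[T]\to\bQ$ in level zero. The axioms hold because $\bQ[T]$ is a
cocommutative coalgebra, naturally in $T$.

In either case $R$ takes values in modules over the commutative monoid $R\mathbf 1$, where
$\mathbf 1$ is the unit. A map $\Theta\to(R\mathbf 1)_1$ gives a map of commutative monoids
$\bS\to R\mathbf 1$, and so makes $R$ a lax symmetric monoidal functor to $\mcM$. For $\Rt$ we take
the identity of $\Theta$. For $\Ra$, such a map amounts to a $W_GH$--equivariant chain map
\[
\omega_H\colon\widetilde N(\Theta(G/H))\lra E_H
\]
for each conjugacy class $(H)$. By Maschke's theorem we can choose $\omega_H$ to induce the
identity on homology, and we do so.

Let $\Lambda_n$ be the colimit-preserving functor from based simplicial sets to chain complexes
with $\Lambda_n(\Delta^k_+)=(N\Delta^k)^{\otimes n}$. Every object of $\mcM$ is a colimit of
objects $F_nK$, so our functors have left adjoints, determined by
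\begin{equation}\label{eq:left}
\Lt F_nK=F_{\rho^{\oplus n}}|K(G/1)|,\qquad
(\La F_nK)_H=\Lambda_n(K(G/H))\otimes E_H^{-n}.
\end{equation}
In particular $\Lt F_0T_+=\Sigma^\infty T_+$ and $\La F_0T_+=\bQ[T]$. Both left adjoints are oplax
symmetric monoidal, and $\Lt$ is strong symmetric monoidal by \eqref{eq:free} and \eqref{eq:left}.

\begin{lemma}\label{lem:Lambda}
For $n\geqslant1$, the functor $\Lambda_n$ preserves monomorphisms and is naturally
quasi-isomorphic to $\Lambda_1=\widetilde N$. Hence $H_*(\La F_nK)\cong hK\otimes E^{-n}$,
naturally in $K\in\mcS$.
\end{lemma}

\begin{proof}
The complex $(N\Delta^k)^{\otimes n}$ has as a basis the $n$--tuples of non-empty subsets of
$\{0,\dots,k\}$. Each tuple comes from a unique smallest face of $\Delta^k$, namely its union.
So $\Lambda_n(\partial\Delta^k_+)$ has as a basis the tuples whose union is a proper subset, and it
injects into $\Lambda_n(\Delta^k_+)$. This proves the first claim. Augmenting all factors but the
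first gives a natural map $\Lambda_n\to\Lambda_1$. It is a quasi-isomorphism on simplices, and so
in general by induction over skeleta.
\end{proof}

From now on $L\colon\mcM\rightleftarrows\mcN:\!R$ denotes either adjunction, so that $\mcN$ is
$\GSpQ$ or $\mcA$. We write $\otimes$ for the monoidal product of $\mcN$. An \textbf{embedding} is
an $h$--cofibration in $\GSp$, or a monomorphism in $\mcA$ or $\mcM$. The functor $R$ preserves
embeddings.

\begin{lemma}\label{lem:properties}
The adjunction $(L,R)$ is a Quillen pair with the following properties.
\begin{enumerate}
\item\label{it:monoidal} The map $L(C\sm C')\to LC\otimes LC'$ is a weak equivalence for cofibrant
$C$ and $C'$.
\item\label{it:lambda} The map $L(F_0T_+\sm\lambda_m)$ is a weak equivalence for all $m$ and all
orbits $T$.
\item\label{it:homotopical} The functor $R$ preserves all weak equivalences.
\item\label{it:exact} The functor $R$ commutes with transfinite composites of embeddings. For an
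embedding $M\to M'$, the map $RM'/RM\to R(M'/M)$ is a weak equivalence. So is
$\bigvee RM_\alpha\to R(\bigvee M_\alpha)$, for any family of objects $M_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:left} and Lemma \ref{lem:Lambda}, $L$ is left Quillen for the level model structure.
The map in (\ref{it:monoidal}) is an isomorphism for $C=F_aT_+$ and $C'=F_bT'_+$. Both sides are
left Quillen in each variable, so (\ref{it:monoidal}) follows by induction over cells.

In topology, the map in (\ref{it:lambda}) is equivalent to $m$ times the stable equivalence
$T_+\sm F_\rho S^\rho\to\Sigma^\infty T_+$. In algebra, it is a map
$\bQ[T]\otimes\widetilde N\Theta\otimes E^{-1}\to\bQ[T]$ which induces multiplication by $m$ on
homology, by the choice of $\omega$. This proves (\ref{it:lambda}). Combining
(\ref{it:monoidal}) with the case $T=G/G$ of (\ref{it:lambda}) shows that $L(C\sm\lambda_m)$ is a
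weak equivalence for cofibrant $C$. So $L$ remains left Quillen after localisation
\cite[Theorem 3.3.20]{Hir}.

Statement (\ref{it:homotopical}) holds for $\Ra$ because every object of $\mcA$ is fibrant. For
$\Rt$ it follows from Lemma \ref{lem:naive} and the natural isomorphisms
\[
\hat\pi^{G/H}_{q,n}(\Rt Y)\cong\bQ\otimes\pi_q^H\bigl(Y(\rho^{\oplus n}\oplus-)\bigr)
\cong\bQ\otimes\pi^H_q(S^{n\rho}\sm Y).
\]
The second is the usual comparison of shift and suspension \cite[Proposition 3.1.25]{Schwede}.

The first claim of (\ref{it:exact}) holds because simplices are compact and the source of
\eqref{eq:main} is finite-dimensional. For the second, $M\to M'\to M'/M$ is a homotopy cofibre
sequence, and hence a homotopy fibre sequence. By (\ref{it:homotopical}) the right Quillen functor
$R$ preserves these, and $\mcM$ is stable. The claim about wedges follows from the other two by
adding one summand at a time.
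\end{proof}

\begin{proposition}\label{prop:underlying}
The unit $X\to RLX$ is a weak equivalence if $X$ is cofibrant or $X=\bS$, and $R$ reflects weak
equivalences. In particular $(L,R)$ is a Quillen equivalence.
\end{proposition}

\begin{proof}
First let $X=F_0T_+$ for an orbit $T$; this includes $X=\bS$. In topology the unit is the level
equivalence $T_+\sm\Theta^{\sm n}\to\underline{T_+\sm S^{n\rho}}$.

In algebra we apply Lemma \ref{lem:naive}. Fix $q$, $n$ and an orbit $T'$. For $k\geqslant1$ put
$K=T'_+\sm S^q\sm\Theta^{\sm k}$ and $j=n+k$. The counit $F_jX_j\to X$ is
$X\sm\lambda_1^{\sm j}$, which is a weak equivalence of cofibrant objects followed by
$X\sm\lambda_1$. So $L$ takes it to a quasi-isomorphism, by
Lemma \ref{lem:properties}(\ref{it:lambda}). With Lemma \ref{lem:Lambda} this gives isomorphisms of
groups
\[
[K,(RLX)_j]\cong[LF_jK,LX]\cong[LF_jK,LF_jX_j]\cong\Hom(hK,hX_j),
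\]
under which the unit sends $f\in[K,X_j]$ to $hf$. As $RLX$ is local, the groups on the left form a
sequence of isomorphisms as $k$ varies. On the other hand
\[
\hat\pi^{T'}_{q,n}X=\bQ\otimes\{T'_+\sm S^q,\,T_+\sm S^{n\rho}\}^G .
\]
By Lemma \ref{lem:marks}, the map $\hat\pi^{T'}_{q,n}X\to\hat\pi^{T'}_{q,n}RLX$ is therefore an
injection between vector spaces of the same finite dimension, and so an isomorphism.

In both cases, let $\mcC$ be the class of objects of $\Ho\mcM$ at which the derived unit is
invertible. It is closed under shifts, cofibres and sums by
Lemma \ref{lem:properties}(\ref{it:exact}). It contains $F_0T_+$, because $F_0T_+\sm\lambda_1$ is a
cofibrant approximation which $L$ takes to a weak equivalence. A cofibrant $C$ lies in $\mcC$
exactly when $[C',C]\to[LC',LC]$ is bijective for all cofibrant $C'$. By
Lemma \ref{lem:properties}(\ref{it:monoidal}), $L$ turns the self-equivalence $F_1S^0\sm-$ into
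tensoring with $F_\rho S^0$ or $E^{-1}$, which is also a self-equivalence. So $\mcC$ contains all
$F_nT_+$, and hence all objects.

Finally, suppose that $RM$ is weakly trivial. By adjunction $[LF_0T_+,M]_*=0$ for every orbit $T$.
In topology these are the rational homotopy groups of $M$. In algebra, the component of $\bQ[G/H]$
at $H$ is $\bQ[W_GH]$, so $H_*M=0$. Thus $M$ is weakly trivial, and by stability $R$ reflects weak
equivalences.
\end{proof}

\section{Lifting the Quillen equivalences}\label{sec:lifting}

Let $\mcQ$ be the operad $\Sigma^\infty\mcO_+$ in $\GSp$ or the operad $\Comm$ in $\mcA$. There is a
map of operads $F_0\mcP_+\to R\mcQ$ in $\mcM$. It is induced by the inclusion of $\mcO^G$ in $\mcO$
in the first case, and by $\mcP\to*$ and $\bS\to\Ra\bQ$ in the second. So $R$ takes
$\mcQ$--algebras to $\mcP$--algebras. This functor has a left adjoint $\tL$, which is given on free
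algebras by $\tL\bF V=\bF LV$, and in general by writing an algebra as a coequaliser of free ones.
Since the model structures are lifted, $(\tL,R)$ is a Quillen pair. We write
$\eta_A\colon A\to R\tL A$ for its unit.

\begin{lemma}\label{lem:freealg}
If $V\in\mcM$ is cofibrant, then $\eta_{\bF V}$ is a weak equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:properties}(\ref{it:exact}) it suffices to treat each of the maps
\[
\mcP(n)_+\sm_{\Sn}V^{\sm n}\lra R\bigl(\mcQ(n)\otimes_{\Sn}(LV)^{\otimes n}\bigr).
\]
For $n=0$ this is equivalent to $\bS\to RL\bS$, which is a weak equivalence by
Proposition \ref{prop:underlying}. For $n\geqslant1$ the source is cofibrant: as $\mcP(n)$ is
$\Sn$--free, it is built from the maps $V^{\sm n}\sm(\partial\Delta^k_+\to\Delta^k_+)$. By
Proposition \ref{prop:underlying} and Lemma \ref{lem:properties}(\ref{it:homotopical}), it is then
enough to show that the adjoint map is a weak equivalence.

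In topology the adjoint is the homotopy equivalence
\[
|\mcP(n)|_+\sm_{\Sn}(LV)^{\sm n}\lra\mcO(n)_+\sm_{\Sn}(LV)^{\sm n}.
\]
In algebra it is obtained by taking $\Sn$--coinvariants of
\[
L(\mcP(n)_+\sm V^{\sm n})\lra L(V^{\sm n})\lra(LV)^{\otimes n}.
\]
These maps are quasi-isomorphisms, the first because $\mcP(n)$ is contractible and the second by
Lemma \ref{lem:properties}(\ref{it:monoidal}). Taking coinvariants is exact over $\bQ$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $A$ be a $\mcP$--algebra, let $i\colon X\to Y$ be a generating cofibration of $\mcM$, and let
$X\to A$ be a map. Put $B=A\amalg_{\bF X}\bF Y$ and $\overline B=A\amalg\bF(Y/X)$. If
$\eta_{\overline B}$ is a weak equivalence, then so is $\eta_B$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:filtration} to $B$ and to $D=\tL B=\tL A\amalg_{\bF LX}\bF LY$. Both
filtrations consist of embeddings. For $B$ we saw this in the proof of
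Proposition \ref{prop:Malg}. For $D$ it follows from \eqref{eq:hcof} in topology, and from the
exactness of tensor products and coinvariants in algebra. By \eqref{eq:gr},
\[
\overline B\cong\bigvee_n B^n/B^{n-1}\qquad\text{and}\qquad
\tL\overline B\cong\bigvee_n D^n/D^{n-1}.
\]

The unit $\eta_B$ is a map of algebras extending $A\to R\tL A$ and $Y\to RLY$. It is therefore
compatible, under the operad actions, with the maps
\[
\mcP(k+n)_+\sm A^{\sm k}\sm Y^{\sm n}\lra
R\bigl(\mcQ(k+n)\otimes(\tL A)^{\otimes k}\otimes(LY)^{\otimes n}\bigr).
\]
By the last sentence of Lemma \ref{lem:filtration}, it carries $B^n$ into $RD^n$, and so induces
maps $\gamma_n\colon B^n/B^{n-1}\to R(D^n/D^{n-1})$. The same description, with $Y/X$ in place of
$Y$, shows that $\eta_{\overline B}$ is given on the $n$th summand by $\gamma_n$. Thus $\gamma_n$
is a retract of $\eta_{\overline B}$, and is a weak equivalence. By
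Lemma \ref{lem:properties}(\ref{it:exact}), stability and induction, each $B^n\to RD^n$ is a weak
equivalence. Hence so is their colimit $\eta_B$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $\mcO$ an $E_\infty^1$ operad. For the lifted model structures, the
functors
\[
\algin{\mcO}{\GSpQ}\xrightarrow{\ \Rt\ }\algin{\mcP}{\mcM}
\xleftarrow{\ \Ra\ }\algin{\Comm}{\prod_{(H)\leqslant G}\Ch(\bQ[W_GH])}
\]
are the right adjoints of Quillen equivalences.
\end{theorem}

\begin{proof}
The model structures exist by Propositions \ref{prop:Galg} and \ref{prop:Malg} and
Section \ref{sec:recollections}. In each case $R$ preserves and reflects weak equivalences. So it
suffices to show that $\eta_A$ is a weak equivalence for cofibrant $A$
\cite[Corollary 1.3.16]{Hovey}. Passing to retracts, we may assume that $A$ is the last term of a
transfinite sequence $(A_\alpha)$ which starts at the initial algebra and attaches one cell at a
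time.

We show by induction on $\alpha$ that $\eta$ is a weak equivalence at $A_\alpha\amalg\bF V$ for
\emph{every} cofibrant $V$. For $\alpha=0$ this is Lemma \ref{lem:freealg}. Suppose that
$A_{\alpha+1}$ is obtained by attaching the cell $X\to Y$. Then Lemma \ref{lem:cell}, applied to
$A_\alpha\amalg\bF V$, reduces the claim for $A_{\alpha+1}\amalg\bF V$ to the claim for
$A_\alpha\amalg\bF(V\vee Y/X)$, which holds by induction. At a limit ordinal, both
$A_\alpha\amalg\bF V$ and its image under $\tL$ are the colimits of the earlier stages along
embeddings, so Lemma \ref{lem:properties}(\ref{it:exact}) applies. Taking $V=*$ completes the
proof.
\end{proof}

\begin{remark}
The absence of norms enters through the equivalence $|\mcP(n)|\to\mcO(n)$ in
Lemma \ref{lem:freealg}. For any other type of $N_\infty$--operad in the sense of \cite{BH}, some
$\mcO(n)$ has points fixed by the graph of a non-trivial homomorphism $H\to\Sn$, whereas
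$|\mcP(n)|$ has none.
\end{remark}

\end{document}
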